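# Estimation in Gaussian Noise: The Minimum Mean-Square Error Does Not Determine the Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Wu, Shamai and Verdú conjectured that the minimum mean-square error (MMSE) in Gaussian noise, as a function of the signal-to-noise ratio (SNR), determines a zero-mean input distribution up to reflection. The conjecture is shown to be false. A continuum of symmetric discrete distributions, all with stretched-exponential tails, have the same MMSE at every SNR. In contrast, the conjecture is proved within the class of discrete sub-Gaussian inputs and within the class of symmetric sub-Gaussian inputs. The optimal regularity of the MMSE is also found. For every input it belongs to the Gevrey class of order two at positive SNR. For some inputs it belongs to no smaller Gevrey class on any interval, and hence is nowhere analytic.

**Index Terms:** Analyticity, entropy, Gaussian noise, Gevrey class, heat flow, minimum mean-square error (MMSE), MMSE conjecture.

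## I. Introduction

Let $X$ be a real random variable and $N$ an independent standard Gaussian variable, whose density is denoted by $\varphi$. The MMSE at SNR $s$ is
$$\mathsf{mmse}(X,s)=\mathsf E\big\{(X-\mathsf E\{X\mid\sqrt s\,X+N\})^2\big\}.$$
It is twice the derivative of $I(X;\sqrt s\,X+N)$ in $s$ [2], so it carries the same information as the entropy of $X$ along the heat flow.

Guo, Wu, Shamai and Verdú proved that the MMSE is infinitely differentiable on $(0,\infty)$ for every input, and real analytic under additional conditions [1, Propositions 7 and 8]. They also posed the *MMSE conjecture* [1, Conjecture 1]: if zero-mean variables $X$ and $Z$ have the same MMSE at all SNRs, then $X$ has the law of $Z$ or of $-Z$.

Earlier progress on the conjecture rests on the derivatives at zero SNR. Ledoux [3] expressed them through cumulants and obtained uniqueness among moment-determinate laws with nonnegative cumulants. Mansanarez, Poly and Swan [4] obtained uniqueness for symmetric moment-determinate laws whose cumulants satisfy certain sign or nonvanishing conditions. On the question of regularity, Zhang [5] recently showed that a sub-Gaussian input has an MMSE analytic at zero SNR only if it is Gaussian.

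This paper disproves the conjecture and determines the regularity that holds at positive SNR for arbitrary inputs. It is organized as follows.

Section II collects some estimates and proves the identity behind both constructions: complex exponentials in the SNR are superpositions of MMSE curves of inputs with at most three values.

In Section III, the $n$-th derivative of the MMSE is bounded by $C^{n+1}(n!)^2s^{-n-1}$ for every input. The exponent $2$ is shown to be optimal.

Section IV contains the main result, Proposition 3. It gives a continuum of symmetric laws with $\mathsf E\exp(|X|^{1/80})<\infty$ and identical MMSE.

Section V proves the conjecture for two sub-Gaussian inputs that are both discrete or both symmetric, with no condition on their cumulants. In particular, it holds among finite-alphabet inputs.

Throughout, $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. The imaginary unit is $\mathrm i$.

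## II. Basic Properties

### A. The MMSE of a Finite Measure

Write $|\mu|$ for the total variation of a measure. For a finite positive measure $\mu$, define
$$F_\mu(s)=|\mu|\,s\,\mathsf{mmse}(X,s),\qquad X\sim\mu/|\mu|.$$
By [1, Propositions 1, 2, 4 and 10], $0\le F_\mu\le|\mu|$ and $F_{\mu+\nu}\ge F_\mu+F_\nu$. Shifts and reflections leave $F_\mu$ unchanged, and dilation by $t$ turns it into $F_\mu(t^2s)$.

With $h(y)=\int\varphi(y-\sqrt s\,x)\,\mu(dx)$, Brown's identity [6] reads
$$F_\mu(s)=|\mu|-J(h),\qquad J(h)=\int\frac{h'(y)^2}{h(y)}\,dy.\tag{1}$$
If $\mu=\sum p_i\delta_{x_i}$ and $a_i=p_i\varphi(y-\sqrt s\,x_i)$, then writing out the posterior variance gives
$$F_\mu(s)=s\sum_{i<j}(x_i-x_j)^2\int\frac{a_ia_j}{\sum_ka_k}\,dy.\tag{2}$$

The next three lemmas are proved in Appendix A.

**Lemma 1.** *Let $\mu,\nu$ be finite positive measures and $m=|\mu|+|\nu|$.*

*(a) If $\mu=\sum_k\mu_k$ has finite support of size $n$, and atoms of different $\mu_k$ are at least $\Delta$ apart, then*
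$$0\le F_\mu(s)-\sum_kF_{\mu_k}(s)\le Cn|\mu|e^{-s\Delta^2/16}.$$

*(b) $|F_\mu-F_\nu|\le C\sqrt{m|\mu-\nu|}$.*

*(c) Suppose $\mu-\nu$ is a sum of signed measures with disjoint supports, each carried by an interval of length $2D$ and having zero moments of orders $0,\dots,k-1$. Then $|F_\mu(s)-F_\nu(s)|\le Cm(sD^2)^{k/4}$.*

**Lemma 2.** *Suppose $\mu$ is finitely supported and each atom has mass at least $e^{-A}|\mu|$, where $A\ge1$. Then $F_\mu$ extends holomorphically to the sector $|\arg s|\le c/A$, where $|F_\mu|\le C|\mu|$.*

**Lemma 3.** *Let $x$ be a real function and $q_0,q_1,q_2$ complex functions on a finite measure space $(\Omega,\mu)$. Suppose the $q_j$ depend holomorphically on $|t|<1$, with $|q_j|\le C_0|t|$. For small $t$, put*
$$h_t(y)=\int\varphi(y-x)\,e^{q_0+q_1(y-x)+q_2(y-x)^2}\,d\mu.$$
*Then, with $C$ depending only on $C_0$,*
$$\int\Big|\partial_t^n\big(h_t'^2/h_t\big)\big|_{t=0}\Big|\,dy\le C^{n+1}(n!)^2|\mu|,\qquad n\ge0.$$

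Whenever Lemma 3 is used, it applies locally uniformly around every real parameter value. Fubini's theorem then justifies differentiating $J(h_t)$ under the integral.

### B. Ternary Inputs

For $\ell\in\mathbb R^2$, let $\|\ell\|=\max(|\ell_1|,|\ell_2|)$. Put $\nu_0=\delta_0$, $\nu_1=e^{\ell_1}\delta_{-1}$, $\nu_2=e^{\ell_2}\delta_1$, and
$$T_\ell=F_{\nu_0+\nu_1}+F_{\nu_0+\nu_2}+F_{\nu_1+\nu_2}-F_{\nu_0+\nu_1+\nu_2}.\tag{3}$$
For $w=(w_1,w_2)\in\mathbb C^2$, let $w_0=1-w_1-w_2$ and
$$Q(w)=\tfrac12\big(w_1+w_2-(w_1-w_2)^2\big),\qquad\kappa(w)=-2\,\Gamma(-w_0)\Gamma(-w_1)\Gamma(-w_2).$$

**Proposition 1.** *We have $T_\ell\ge0$. If $w_0,w_1,w_2$ have positive real parts, then*
$$\int_{\mathbb R^2}T_\ell(s)e^{-w\cdot\ell}\,d\ell=\kappa(w)\,sQ(w)\,e^{-sQ(w)},\tag{4}$$
*and the integral converges absolutely.*

*Proof.* Let $(x_0,x_1,x_2)=(0,-1,1)$. By (2),
$$T_\ell(s)=s\sum_{i<j}(x_i-x_j)^2\int\frac{a_0a_1a_2}{(a_i+a_j)(a_0+a_1+a_2)}\,dy\ge0.$$
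Fix $y$ and $\{i,j,k\}=\{0,1,2\}$. Substitute $a_i:a_j:a_k=t:(1-t):v$, so that $d\ell=dt\,dv/(t(1-t)v)$. The integral of the fraction against $e^{-w\cdot\ell}d\ell$ is then $\prod_m\varphi(y-\sqrt s\,x_m)^{w_m}$ times
$$\int_0^1t^{-w_i}(1-t)^{-w_j}dt\int_0^\infty\frac{v^{-w_k}}{1+v}\,dv=\frac{\prod_m\Gamma(1-w_m)}{w_k}=\frac{\kappa(w)}2\,w_iw_j.$$
Finally, $\frac12\sum_{i<j}w_iw_j(x_i-x_j)^2=Q(w)$, and the product of Gaussian factors integrates over $y$ to $e^{-sQ(w)}$. The case of real $w$ gives absolute convergence. ∎

Taking $w_1,w_2\in\{\frac13\pm\frac1{10}\}$ in (4) yields
$$\int T_\ell(s)\,e^{-(\ell_1+\ell_2)/3+\|\ell\|/10}\,d\ell\le Cse^{-cs}.\tag{5}$$
We also record a consequence of Stirling's formula and the recurrence for $\Gamma$:
$$|1/\Gamma(1+z)|\le C(1+|z|)^{|x|+1}e^{\pi|\xi|/2},\qquad z=x+\mathrm i\xi.\tag{6}$$

## III. Optimal Regularity

A function $f$ is *Gevrey of order* $\sigma$ on an interval if $|f^{(n)}|\le B^{n+1}(n!)^\sigma$ there, for some $B$ and all $n$. Real analytic functions are locally Gevrey of order one.

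**Proposition 2.** *(a) For every $X$, $s>0$ and $n\ge0$,*
$$\Big|\frac{d^n}{ds^n}\mathsf{mmse}(X,s)\Big|\le\frac{C^{n+1}(n!)^2}{s^{n+1}}.$$

*(b) There is an integer-valued $X$ with $\mathsf E\exp(|X|^{3/2})<\infty$ whose MMSE is not Gevrey of any order $\sigma<2$ on any interval. In particular, it is analytic at no positive SNR.*

*Proof.* (a) Rescaling $y$ in (1) shows that $F_\mu(s(1+t/2))=|\mu|-J(h_t)$. Here $h_t$ is as in Lemma 3, with $\sqrt s\,x$ in place of $x$, $q_0=-\frac12\log(1+t/2)$, $q_1=0$ and $q_2=-t/4$. Hence
$$|s^nF_\mu^{(n)}(s)|\le C^{n+1}(n!)^2|\mu|,\tag{7}$$
and Leibniz's rule gives (a).

(b) The laws on $\mathbb Z$ with $\int e^{|x|^{3/2}}d\mu<\infty$ form a complete space under the metric $\int e^{|x|^{3/2}}d|\mu-\nu|$. Write $f_\mu(s)=F_\mu(s)/s$. Fix a compact interval $I\subset(0,\infty)$, an order $\sigma<2$ and a constant $B$.

The laws for which $f_\mu$ obeys the corresponding Gevrey bounds on $I$ form a closed set. This follows from Lemma 1(b), because derivative bounds are equivalent to bounds on finite differences. Countably many triples $(I,\sigma,B)$ suffice, so by Baire's theorem we need only show that this set has empty interior.

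Suppose it contains a ball, which we may center at a finitely supported $\mu_0$. Constants may now depend on $I$ and $\mu_0$. Let $n$ be a large perfect square. Let $\nabla$ be the $n$-th forward difference with step $\pi/n^2$ at the left endpoint of $I$.

Take $w_1=w_2=\frac13+\mathrm in$, so that $Q=\frac13+\mathrm in$. By (4),
$$\int s^{-1}T_\ell(ns)e^{-w\cdot\ell}\,d\ell=\kappa(w)\,nQ\,e^{-snQ}.$$
Each step multiplies the exponential by $-e^{-\pi/(3n)}$. By (6), applying $\nabla$ to the right side therefore gives a number of modulus at least $e^{-C_1n}$. By (5), the region $\|\ell\|>C_2n$ contributes less than half of this if $C_2$ is large. In view of (3), some law $\alpha$ on $\{0,\pm\sqrt n\}$ must satisfy
$$|\nabla f_\alpha|\ge e^{-C_3n}.$$

Let $\alpha'$ be $\alpha$ shifted by $\lceil n^{0.6}\rceil$, and let $\mu=(1-e^{-n})\mu_0+e^{-n}\alpha'$. For large $n$, this law lies in the ball. Lemma 1(a) and the Gevrey bounds for $\mu$ and $\mu_0$ give
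$$e^{-n}|\nabla f_\alpha|\le2B^{n+1}(n!)^\sigma(\pi/n^2)^n+C2^ne^{-cn^{1.2}}.$$
The right side decays faster than every exponential in $n$, a contradiction. ∎

## IV. Inputs with Identical MMSE

**Proposition 3.** *There are symmetric discrete random variables $X_\theta$, $\theta\in[0,1]$, with pairwise distinct laws and $\mathsf E\exp(|X_\theta|^{1/80})<\infty$, such that*
$$\mathsf{mmse}(X_\theta,s)=\mathsf{mmse}(X_0,s)\qquad\text{for all }s\ge0\text{ and }\theta\in[0,1].$$
*The $X_\theta$ also have the same moments of every order.*

Distinct symmetric laws are not shifts or reflections of one another, so the MMSE conjecture is false. Adding an independent Gaussian variable to each $X_\theta$ gives counterexamples with smooth positive densities. Indeed, the new output is a rescaled output of $X_\theta$ at a smaller SNR, so (1) applies.

### A. The Iteration

We start with nearly equal MMSE curves and repeatedly cancel their differences by adding distant clusters of small mass. Each correction narrows the sector of analyticity, but the error decreases fast enough to compensate. This is the general principle of Nash–Moser iteration [7].

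Call a family $(\mu^\theta)_{\theta\in[0,1]}$ of symmetric, finitely supported, positive measures *matched at level $L$* if the following hold for every $\theta$.

- **(M1)** $1\le|\mu^\theta|\le2-1/L$. The atoms of $\mu^\theta$ lie in $[-L^{50},L^{50}]$, are at least $L^{-50}$ apart, and have mass at least $\exp(-L^{0.95})$.
- **(M2)** $\mu^\theta$ and $\mu^0$ have the same moments of all orders $0\le k\le L^2$.
- **(M3)** $|F_{\mu^\theta}-F_{\mu^0}|\le e^{-L}$ on $(0,\infty)$.

**Lemma 4.** *Let $L$ exceed an absolute constant, and let $(\mu^\theta)$ be matched at level $L$. There is a family $(\mu_+^\theta)$ matched at level $L^{3/2}$ such that each $\mu^\theta_+-\mu^\theta$ is positive, has mass at most $e^{-L/5}$, and is carried by $\{L^{50}<|x|\le L^{75}\}$.*

*Proof of Proposition 3.* Fix a large $L_0$, let $k=\lceil L_0^2\rceil$, and set
$$\mu^\theta=\sum_{|j|\le k}\Big(\frac1{2k+1}+\theta\varepsilon(-1)^j\binom{2k}{k+j}\Big)\delta_j.$$
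For small $\varepsilon>0$, this family is matched at level $L_0$. Condition (M2) holds because a difference of order $2k$ annihilates polynomials of lower degree. Condition (M3) follows from Lemma 1(b).

Apply Lemma 4 repeatedly, with $L_{j+1}=L_j^{3/2}$. The measures increase to symmetric discrete limits $\mu_\infty^\theta$. These integrate $\exp(|x|^{1/80})$, since
$$\sum_j\exp\big(-L_j/5+L_j^{75/80}\big)<\infty.$$
By (M2), the limits have the same mass and the same moments. By (M3) and Lemma 1(b), they have the same function $F$. They are distinct because their restrictions to $[-L_0^{50},L_0^{50}]$ are the initial measures. Dividing by the common mass gives the required laws. At $s=0$, the MMSE is their common variance. ∎

### B. Representation of the Error

In the rest of this section and in Appendix B, $L$ is large and
$$K=\lceil2L^{3/2}\rceil,\qquad R=L^{116},\qquad\omega(r)=\min\{1,(R/r)^K,(Rr)^K\}.$$
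The following lemma is proved in Appendix B.

**Lemma 5.** *Let $(\mu^\theta)$ be matched at level $L$. Fix $\theta$ and put $u=F_{\mu^0}-F_{\mu^\theta}$. There is a real function $\rho(\ell,r)$ on $\mathbb R^2\times(0,\infty)$, vanishing for $\|\ell\|>L^{1.38}$, such that*
$$\Big|u(s)-\iint\rho(\ell,r)T_\ell(rs)\,d\ell\,\frac{dr}r\Big|\le2e^{-K}\qquad(s>0),\tag{8}$$
$$\int|\rho(\ell,r)|e^{\|\ell\|}\,d\ell\le e^{-L/3}\omega(r)\qquad(r>0),\tag{9}$$
$$\int_0^\infty\rho(\ell,r)\,r^j\,\frac{dr}r=0\qquad(\ell\in\mathbb R^2,\ j=1,\dots,K-1).\tag{10}$$

### C. Proof of Lemma 4

All $O(\cdot)$ terms below are uniform in $s$ and $\theta$.

*Step 1: Pairs of clusters with equal moments.* Let $n=\lceil L^3\rceil$ and $\Delta=L^{61}$. The Lagrange basis for the nodes $\pm1,\dots,\pm n$ is
$$P_j(x)=\frac{(-1)^{j-1}(n!)^2}{(n+j)!\,(n-j)!}\Big(1+\frac xj\Big)\prod_{1\le k\le n,\ k\ne|j|}\Big(1-\frac{x^2}{k^2}\Big).$$
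Thus $|P_j|\le2\sinh(\pi)/\pi<8$ on the complex unit disc. Define
$$\Pi=16\sum_{0<|j|\le n}\delta_{j\Delta},\qquad\Lambda\alpha=\sum_{0<|j|\le n}\Big(\int P_j(x/\Delta)\,\alpha(dx)\Big)\delta_{j\Delta}.$$
The measures $\alpha$ and $\Lambda\alpha$ have the same moments of orders below $2n$. For a law $\alpha$ on $[-\Delta/2,\Delta/2]$, put
$$\alpha^+=\Pi+\alpha,\qquad\alpha^-=\Pi+\Lambda\alpha,\qquad G_\alpha=F_{\alpha^+}-F_{\alpha^-}.$$
The atoms of $\alpha^-$ have masses between $8$ and $24$.

Let $\mathcal A$ be the set of laws carried by $\{0,\pm t\}$ for some $t\in[L^{-59},L^{59}]$, all of whose atoms have mass at least $\exp(-L^{1.4})$. Let $S=[1/(eR),eR]$. Direct integration gives
$$\int_{r\notin S}\omega(r)\Big(\frac r{eR}\Big)^j\frac{dr}r\le2e^{-K},\qquad0\le j\le K-1.\tag{11}$$
Restrict (8) to $r\in S$, expand $T_\ell$ by (3), and normalize the four measures dilated by $\sqrt r$. By (9) and (11), this produces a signed measure $\sigma$ on $\mathcal A$ with
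$$|\sigma|\le Le^{-L/3},\qquad u=\int F_\alpha\,\sigma(d\alpha)+O(e^{-K}).$$
We claim that
$$u=\int(G_\alpha-G_{\delta_0})\,\sigma(d\alpha)+O(e^{-K})\quad\text{on }(0,\infty).\tag{12}$$

Put $s_1=64K/\Delta^2$. For $s\ge s_1$, Lemma 1(a) gives $G_\alpha=F_\alpha+O(n^2e^{-K})$. Since $F_{\delta_0}=0$, (12) holds in this range.

For $s\le s_1$, Lemma 1(c) gives $u(s)=O(e^{-K})$, so we must show that the integral in (12) is equally small. Fix a law $\beta$ on $\{0,\pm1\}$, and let $\beta_t$ be its dilation by $t$. The function $t\mapsto G_{\beta_t}(s)$ is even, by reflection invariance. Moreover,
$$|\partial_t^kG_{\beta_t}(s)|\le Cn(C\sqrt{s_1})^k(k!)^2,\qquad|t|\le\Delta/2.$$
To see this, replace $t$ by $t+z/\sqrt{s_1}$ with $|z|<1$ and apply Lemma 3 in $z$.

- For $\beta_t^+$, each Gaussian component is shifted by $az$ with $|a|\le1$. Thus $q_1=az$ and $q_0=-a^2z^2/2$.
- For $\beta_t^-$, only the weights change, and they stay in the disc of radius $8$ about $16$. Schwarz's lemma gives $|q_0|\le C|z|$.

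Since $K^2s_1R=O(L^{-3/2})$, Taylor's formula of order $2K$ in $t$ gives, for $r\le eR$,
$$G_{\beta_{\sqrt r}}(s)-G_{\delta_0}(s)=\sum_{j=1}^{K-1}b_j\Big(\frac r{eR}\Big)^j+O(ne^{-K}),\qquad|b_j|\le Cne^{-j}.$$
The $b_j$ depend on $\beta$ and $s$ but not on $r$. By (10), the integral of each monomial against $\rho(\ell,r)\,dr/r$ over $S$ is minus its integral over the complement. Now (9) and (11) prove (12).

*Step 2: A short list of clusters.* By Lemma 1(a) and (c), $|G_\alpha|\le e^{-K}$ outside $[L^{-129},L^{121}]$ for every $\alpha\in\mathcal A$. Consider the vectors of values of the $G_\alpha$ on the grid
$$L^{-129}(1+L^{-4})^i,\qquad0\le i<L^5.$$
These vectors form a bounded set. Choose from it a basis of its span whose determinant has at least half the supremal modulus, as in the usual construction of an Auerbach basis. Denote the corresponding laws by $\alpha_j$; they do not depend on $\theta$. By Cramer's rule, every vector in the set has coordinates of modulus at most $2$.

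Put $p=e^{-L/4}$. There are thus real coefficients $v_j$, with $|v_j|\le4|\sigma|\le p$, such that
$$H=\int(G_\alpha-G_{\delta_0})\,\sigma(d\alpha)-\sum_jv_jG_{\alpha_j}$$
vanishes on the grid. The total mass of the measures involved is less than one, so (7) gives $|s^KH^{(K)}(s)|\le C^{K+1}(K!)^2$.

For $s\in[L^{-129},L^{121}]$, the next $K$ grid points lie within $2KL^{-4}s$ of $s$. The interpolation remainder formula gives
$$|H(s)|\le C^{K+1}K!\,(2KL^{-4})^K\le e^{-K}.$$
Hence $u=\sum_jv_jG_{\alpha_j}+O(e^{-K})$ on all of $(0,\infty)$.

Each $v_j$ is within $2^{-2K}p$ of a sum $\sum_{k=1}^{2K}\pm2^{-k}p$. Write $2^{-k}p=(1+2^{-k})p-p$ and relabel. We obtain a list of at most $L^7$ pairs $(p_i,\alpha_i)\in[p,2p]\times\mathcal A$, indexed by $i\ge1$ and independent of $\theta$, and signs $\epsilon_i^\theta$, such that
$$F_{\mu^0}-F_{\mu^\theta}=\sum_i\epsilon_i^\theta p_iG_{\alpha_i}+O(e^{-K}).\tag{13}$$

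*Step 3: Placement.* Define $\Pi'$ and $\Lambda'$ as in Step 1, with spacing $\Delta'=L^{66}$. Let $\beta_i^\theta$ be $\alpha_i^+$ or $\alpha_i^-$, according to the sign $\epsilon_i^\theta$, shifted by $(n+i)\Delta'$. Let $\check\beta_i^\theta$ be its reflection about the origin. Set
$$\tilde\mu^\theta=\mu^\theta+p\Pi'+\sum_ip_i(\beta_i^\theta+\check\beta_i^\theta),\qquad\mu_+^\theta=\tilde\mu^\theta+\Lambda'(\mu^0-\mu^\theta).$$

The Taylor coefficients of $P_j$ have modulus at most $8$. By (M1) and (M2), each coefficient of $\Lambda'(\mu^0-\mu^\theta)$ therefore has modulus at most
$$32\sum_{k>L^2}L^{-16k}\le e^{-L^2}.$$
So $\mu_+^\theta-\mu^\theta$ is positive and symmetric, and its mass is at most $e^{-L/5}$. Its atoms lie in $\{L^{50}<|x|\le L^{74}\}$, are at least $L^{-59}$ apart, and have mass at least $p\exp(-L^{1.4})\ge\exp(-L^{1.425})$. This gives (M1) at level $L^{3/2}$.

The moments of orders below $2n$ of $\mu^\theta+\Lambda'(\mu^0-\mu^\theta)$, and those of each $\beta_i^\theta$, do not depend on $\theta$. This gives (M2).

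It remains to check (M3). By Lemma 1(b), $F_{\mu_+^\theta}=F_{\tilde\mu^\theta}+O(e^{-K})$. The pieces of $\tilde\mu^\theta$ are at least $\Delta'/2$ apart. For $s\ge L^{-129}$, Lemma 1(a) therefore gives
$$F_{\tilde\mu^\theta}=F_{\mu^\theta}+\sum_i\epsilon_i^\theta p_iG_{\alpha_i}+\sum_ip_i\big(F_{\alpha_i^+}+F_{\alpha_i^-}\big)+O(e^{-K}).$$
By (13), this is independent of $\theta$ up to $O(e^{-K})$. For $s\le L^{-129}$, apply Lemma 1(c) to $\tilde\mu^\theta-\tilde\mu^0$ with $D=n\Delta$:
$$|F_{\tilde\mu^\theta}-F_{\tilde\mu^0}|\le C(2/L)^{L^2/4}\le e^{-K}.$$
Since $Ce^{-K}\le\exp(-L^{3/2})$, (M3) holds at level $L^{3/2}$. ∎

## V. Uniqueness for Sub-Gaussian Inputs

Recall that $X$ is sub-Gaussian if $\mathsf Ee^{aX^2}<\infty$ for some $a>0$.

**Proposition 4.** *Let $X$ and $Z$ be zero-mean sub-Gaussian variables with the same MMSE at every SNR. If both are symmetric, or both are discrete, then $X$ has the law of $Z$ or of $-Z$.*

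The results of [4] require only finite moments of the competing input, so Proposition 4 does not contain them. The representation (14), its expansion at zero SNR, and the Hermite splitting (16) were used by Zhang [5] to prove nonanalyticity at zero. The computation in Lemma 6 is akin to his Borel transform identity. Here these tools are used to compare two inputs.

Let $(X_1,X_2,X_3,X_4)=(X,-X,Z,-Z)$ and $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1,-1)$. The functions
$$M_j(s,z)=\mathsf E\,e^{zX_j-sX_j^2/2}$$
are holomorphic for small $|s|$ and all $z\in\mathbb C$, and satisfy $\partial_sM_j=-\frac12\partial_z^2M_j$. By Bayes' rule, for $s>0$,
$$\mathsf{mmse}(X_j,s)=\int_{\mathbb R}\frac{e^{-z^2/2s}}{\sqrt{2\pi s}}\,W_j(s,z)\,dz,\qquad W_j=\partial_z^2M_j-\frac{(\partial_zM_j)^2}{M_j}.\tag{14}$$
Put $W=\sum_j\epsilon_jW_j$, which is even in $z$.

**Lemma 6.** *Suppose the sub-Gaussian inputs $X$ and $Z$ have the same MMSE. If no $M_j(0,\cdot)$ vanishes on a circle $\mathcal C$, then for all small complex $s\ne0$,*
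$$\oint_{\mathcal C}e^{-z^2/2s}\,W(s,z)\,dz=0.\tag{15}$$

*Proof.* Near the origin, write $W=\sum a_{jk}s^jz^{2k}$. For real arguments, $0\le W_j\le\partial_z^2M_j$. Hence the region $|z|>\varepsilon$ contributes to (14) at most
$$\mathsf E\big\{X_j^2\,\mathbf 1(|sX_j+\sqrt s\,N|>\varepsilon)\big\},$$
which is $O(s^n)$ for every $n$. Expanding the rest of the integral by Taylor's formula, equality of the MMSEs gives
$$\sum_{j+k=n}a_{jk}(2k-1)!!=0\qquad\text{for every }n\ge0.$$

For small $z$, consider $V(s,z)=\int_0^ze^{(z^2-y^2)/2s}W(s,y)\,dy$. For $m\ge1$, the coefficient of $s^{-m}$ in its Laurent series is, by the beta integral,
$$\sum_{j,k}a_{jk}\int_0^z\frac{(z^2-y^2)^{j+m}y^{2k}}{2^{j+m}(j+m)!}\,dy=\sum_n\frac{z^{2n+2m+1}}{(2n+2m+1)!!}\sum_{j+k=n}a_{jk}(2k-1)!!=0.$$

Continue $V$ in $z$ along any fixed path avoiding the zeros of the $M_j(0,\cdot)$. This is possible for all sufficiently small $s\ne0$. The Laurent coefficients continue analytically, so $V$ remains holomorphic at $s=0$.

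Two continuations that differ by one turn around $\mathcal C$ differ by $e^{z^2/2s}$ times the integral in (15). This product is therefore holomorphic at $s=0$ for an open set of $z$. Since $e^{a/s}$ is not meromorphic at zero when $a\ne0$, the integral vanishes identically. ∎

*Proof of Proposition 4.* Suppose $M_j(0,\cdot)$ has a zero of order $m\ge1$ at $z_0$. Necessarily $z_0\ne0$. The heat equation gives
$$M_j(t^2,z_0+tx)=a\,t^m\big(\mathrm{He}_m(x)+O(t)\big),\qquad a\ne0,$$
locally uniformly in $x$, where $\mathrm{He}_m$ is the monic Hermite polynomial for the weight $\varphi$. For small $t\ne0$, the zero thus splits into $m$ simple zeros
$$z_0+tx_k+O(t^2),\tag{16}$$
where the $x_k$ are the distinct real roots of $\mathrm{He}_m$.

At a simple zero of $M_j$, the residue of $W_j$ is $-\partial_zM_j$. The contribution of the zero (16) to (15), with $s=t^2$, is therefore asymptotic to a nonzero multiple of
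$$t^{m-1}\exp\Big(-\frac{z_0^2}{2t^2}-\frac{z_0x_k}t\Big).$$

Suppose both inputs are symmetric, so that $W=2(W_1-W_3)$. Take a small circle about $z_0$ in (15), and let $t\to0$ with $-z_0/t>0$. The largest root of $\mathrm{He}_m$ increases strictly with $m$. If $M_1(0,\cdot)$ and $M_3(0,\cdot)$ vanished to different orders at $z_0$, a single residue would dominate all the others, contradicting (15). So these two functions have the same zeros, with multiplicities.

If both inputs are discrete, Appendix C shows that either the conclusion of the proposition holds or, again, these two functions have the same zeros with multiplicities.

Both functions are entire of order at most two and equal one at the origin. By Hadamard's theorem their ratio is $e^{az+bz^2}$. The means agree, and so do the variances, which are the MMSEs at zero SNR. Hence $a=b=0$, and $X$ and $Z$ have the same law. ∎

## VI. Concluding Remarks

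The MMSE curve does not determine the input, even together with all of its moments. Within either the discrete or the symmetric class, the answer depends on the tails. Uniqueness holds if $\mathsf Ee^{a|X|^q}<\infty$ for some $a>0$ with $q=2$, and it fails with $q=1/80$.

The exponent $1/80$ has not been optimized, and the critical exponent is not determined here. Examples with equal moments require $q<1$, because an exponential moment implies moment determinacy. Uniqueness among all sub-Gaussian inputs, with neither symmetry nor discreteness, is also left open.

## Appendix A: Proof of Lemmas 1–3

*Proof of Lemma 1.* (a) The lower bound is superadditivity. In (2), the terms with both atoms in $\mu_k$ sum to at most $F_{\mu_k}$. For two atoms at distance $d\ge\Delta$, use $a_ia_j/(a_i+a_j)\le\sqrt{a_ia_j}$. Their term is at most
$$sd^2\sqrt{p_ip_j}\,e^{-sd^2/8}\le C\sqrt{p_ip_j}\,e^{-s\Delta^2/16},$$
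and $\sum_{i,j}\sqrt{p_ip_j}\le n|\mu|$.

(b), (c) By homogeneity, take $m=1$. Let $h,g$ be the output densities of $\mu,\nu$, and put $\varepsilon=\|h-g\|_1+\|h'-g'\|_1\le2$. Since $-h'/h$ is the posterior mean of $N$, we have $\int(h'/h)^4h\le3$. Let $r=h'/h$ where $|h'/h|\le B$, and $r=0$ elsewhere. As $2rg'-r^2g\le g'^2/g$,
$$J(h)\le\int(2rh'-r^2h)+3B^{-2}\le J(g)+(2B+B^2)\varepsilon+3B^{-2}.$$
Take $B=\varepsilon^{-1/4}$, and then exchange $h$ and $g$. By (1), $|F_\mu-F_\nu|\le C\sqrt\varepsilon$.

Part (b) follows from $\varepsilon\le2|\mu-\nu|$. For (c), expand $\varphi(y-\sqrt s\,x)$ and its $y$-derivative in $x$ about the midpoint of each interval. The bound $\|\varphi^{(k)}\|_1\le\sqrt{k!}$ gives $\varepsilon\le3(\sqrt s\,D)^k$. ∎

*Proof of Lemma 2.* Take $|\mu|=1$, and let $v_k(s,y)=\sum_ip_i(y-x_i)^ke^{-s(y-x_i)^2/2}$. By (1),
$$1-F_\mu(s)=\frac{s^{3/2}}{\sqrt{2\pi}}\int\frac{v_1^2}{v_0}\,dy.$$
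Let $a=\operatorname{Re}s$ and $t_i=\frac12\big((y-x_i)^2-\min_j(y-x_j)^2\big)$. The sum $\Sigma=\sum_ip_ie^{-at_i}$ is at least $e^{-A}$, so the terms with $at_i>A+2$ contribute at most $e^{-2}\Sigma$. For the other terms, $|\operatorname{Im}s|\,t_i\le1$ in the stated sector. Hence
$$\operatorname{Re}\sum_ip_ie^{-st_i}\ge\big((1-e^{-2})\cos1-e^{-2}\big)\Sigma\ge\Sigma/4.$$
Thus $|v_0(s,y)|\ge v_0(a,y)/4$. By Cauchy–Schwarz, $|v_1^2/v_0|\le4v_2(a,y)$, whose integral is $4\sqrt{2\pi}\,a^{-3/2}$. This proves both holomorphy and the bound. ∎

*Proof of Lemma 3.* Take $|\mu|=1$, and let $\langle\cdot\rangle$ denote the posterior average given $y$ at $t=0$. Put $U=1+(y-x)^2/4$ and $B(y)=\log\langle e^U\rangle\ge1$. Then $\int e^Bh_0\,dy=e\sqrt2$, and $\langle e^{\lambda U/B}\rangle\le e^\lambda$ for $0\le\lambda\le1$ by Jensen's inequality.

The exponent in the definition of $h_t$ has modulus at most $C|t|U$. For $|t|\le c/B$, it follows that
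$$|h_t/h_0-1|\le\tfrac12,\qquad|h_t'/h_0|\le C\big\langle\sqrt U\,e^{U/2B}\big\rangle\le C\sqrt B.$$
Cauchy's estimate bounds the $n$-th derivative of $h_t'^2/h_t$ at $t=0$ by $C^{n+1}n!\,B^{n+1}h_0$. Finally, $\int B^{n+1}h_0\,dy\le e\sqrt2\,(n+1)!$. ∎

## Appendix B: Proof of Lemma 5

Write $z=x+\mathrm i\xi$, and denote the inverse Mellin transform by
$$g^\vee(s)=\frac1{2\pi\mathrm i}\int_{\mathrm i\mathbb R}g(z)s^{-z}\,dz.$$
We first treat a single band of frequencies $\xi$.

**Lemma 7.** *Let $L^{0.8}\le\eta\le2L^{1.25}$ and $d(\xi)=\operatorname{dist}(\xi,[0,\eta^2])$. Suppose $g$ is holomorphic on $|x|\le K$ and $|g(z)|\le L^{110|x|}e^{-4d(\xi)}$ there. Then there is a complex function $\rho$, vanishing for $\|\ell\|>\sqrt{48\eta K}$ and satisfying (10), such that*
$$\Big|g^\vee(s)-\iint\rho(\ell,r)T_\ell(rs)\,d\ell\,\frac{dr}r\Big|\le e^{C\eta-K},\qquad\int|\rho(\ell,r)|e^{\|\ell\|}d\ell\le e^{C\eta}\omega(r).$$

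*Proof.* Put $b=\sqrt{K/\eta}$, so that $b\ge1$ and $b^2/\eta=O(L^{-0.1})$. Consider
$$w=(\tfrac13+\mathrm i\eta,\tfrac13+\mathrm i\eta)+\zeta,\qquad|\operatorname{Re}\zeta_j|\le b/2,\quad|\operatorname{Im}\zeta_j|\le b.$$
Then $|Q(w)-\mathrm i\eta|\le1+2|\zeta|^2$, where $|\zeta|$ is the Euclidean norm. Hence $1\le|Q|\le2\eta$ and
$$\vartheta:=|\arg Q-\pi/2|\le(2+4|\zeta|^2)/\eta\le1/10.$$
The function $1/\kappa$ is entire, and $|1/\kappa(w)|\le e^{C\eta}$ by (6). Define
$$c_w(r)=\frac1{2\pi\mathrm i}\int_{\mathrm i\mathbb R}\frac{g(z)\,Q(w)^z\,r^z}{\Gamma(1+z)}\,dz.$$

To bound this integral, note that for $|x|\le K$, with $d=d(\xi)$,
$$\tfrac\pi2|\xi|-\xi\arg Q\le(\pi+0.1)d+\vartheta\eta^2,\qquad(1+|z|)^{|x|+1}\le(8\eta^2)^{|x|+1}e^{d/4}.$$
By (6) and $16\eta^3L^{110}\le R$, the integrand has modulus at most $e^{C\eta+4\eta|\zeta|^2}r^xR^{|x|}e^{-d/4}$. So $c_w(r)$ is holomorphic in $w$. Integrating on the lines $x=0$ and $x=\pm K$ gives
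$$|c_w(r)|\le e^{C\eta+4\eta|\zeta|^2}\omega(r).\tag{17}$$
Since $1/\Gamma(1+z)$ vanishes at the negative integers, Mellin inversion gives
$$\int_0^\infty c_w(r)r^j\,\frac{dr}r=0,\qquad j=1,\dots,K-1.\tag{18}$$

For purely imaginary $\zeta$, we have $\operatorname{Re}Q>0$ and (4) applies. Euler's integral for $\Gamma$ then shows that
$$g^\vee(s)=\int_0^\infty c_w(r)\,rsQ\,e^{-rsQ}\,\frac{dr}r=\iint\frac{c_w(r)}{\kappa(w)}e^{-w\cdot\ell}\,T_\ell(rs)\,d\ell\,\frac{dr}r.$$
The left side does not depend on $w$, so we may average over $w$ to localize in $\ell$. With $\zeta=\mathrm iy$, set
$$\tilde\rho(\ell,r)=\frac1{\mathcal N}\int_{[-b,b]^2}e^{8\eta(\zeta_1^2+\zeta_2^2)}\,\frac{c_w(r)}{\kappa(w)}\,e^{-w\cdot\ell}\,dy,\qquad\mathcal N=\int_{[-b,b]^2}e^{-8\eta|y|^2}dy\ge\frac c\eta.$$
Then $g^\vee(s)=\iint\tilde\rho(\ell,r)\,T_\ell(rs)\,d\ell\,dr/r$. These integrals converge absolutely by (5) and (17).

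Suppose, without loss of generality, that $\|\ell\|=|\ell_1|$. Keeping its endpoints fixed, deform the $\zeta_1$-segment into the other three sides of the rectangle that reaches $\operatorname{Re}\zeta_1=a\operatorname{sgn}\ell_1$, where $a=\min\{\|\ell\|/(24\eta),\,b/2\}$. By (17), the integrand has modulus at most
$$e^{C\eta}\omega(r)e^{-(\ell_1+\ell_2)/3}\exp\big(12\eta(\operatorname{Re}\zeta_1)^2-4\eta|\operatorname{Im}\zeta|^2-\ell_1\operatorname{Re}\zeta_1\big).$$
The last factor is at most $e^{-\eta b^2}=e^{-K}$ on the horizontal sides. It is at most $\exp(12\eta a^2-a\|\ell\|)$ on the vertical side. Therefore
$$|\tilde\rho(\ell,r)|\le e^{C\eta}\omega(r)e^{-(\ell_1+\ell_2)/3}\big(e^{-\|\ell\|^2/(48\eta)}+e^{-K}\big).$$

Let $\rho$ be $\tilde\rho$ restricted to $\|\ell\|\le\sqrt{48\eta K}$. In that region the first term in parentheses dominates, which gives the bound on $\int|\rho|e^{\|\ell\|}d\ell$. Outside it the second term dominates, so by (5) the discarded part contributes at most $e^{C\eta-K}$. Finally, (18) gives (10). ∎

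*Proof of Lemma 5.* Put $D=L^{103}$. By (M1), (M2) and Lemma 1,
$$|u(s)|\le C(sL^{100})^{L^2/4}\quad(s\le1/D),$$
$$|u(s)|\le CL^{100}e^{-sL^{-100}/16}\le CL^{100}(4L^{102}/s)^{L^2/4}\quad(s\ge D).$$
Together with (M3), these give, for real $\tau$,
$$\log|u(e^\tau)|\le-L-\tfrac14L^2(|\tau|-\log D)_+=:\psi(\tau).$$

By Lemma 2, $u(e^\tau)$ is holomorphic and bounded by $C$ for $|\operatorname{Im}\tau|\le2\gamma$, where $\gamma=cL^{-0.95}$. Bound $\log|u(e^\tau)|$ by its Poisson integral in the upper or lower half of this strip. When $|\operatorname{Im}\tau|\le\gamma$, the harmonic measure on the real axis has mass at least $\frac12$ and is symmetric about $\operatorname{Re}\tau$. Since $\psi$ is negative and concave, Jensen's inequality gives
$$|u(e^\tau)|\le Ce^{\psi(\operatorname{Re}\tau)/2}.$$
Now shift the contour in $\hat u(z)=\int_{\mathbb R}u(e^\tau)e^{z\tau}d\tau$ to $\operatorname{Im}\tau=\pm\gamma$. This yields
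$$|\hat u(z)|\le Le^{-L/2}D^{|x|}e^{-\gamma|\xi|},\qquad|x|\le K.\tag{19}$$

To split $\hat u$ into bands, use the entire function
$$\chi(z)=\frac1{2\pi\mathrm i}\int_{\mathbb R-5\mathrm i}e^{z\tau+1-\cosh(\tau/4)}\,\frac{d\tau}\tau.$$
The integral converges because $\cos(5/4)>0$. The substitution $\tau\mapsto-\bar\tau$ shows that $\chi$ is real on the imaginary axis, and the residue theorem gives $\chi(z)+\chi(-z)=1$. Estimating the integral directly for $\xi\le0$, and using this identity for $\xi>0$, we get
$$|\chi(z)|\le C(CK)^{4|x|}\min\{1,e^{5\xi}\},\qquad|x|\le K.\tag{20}$$
Since $u$ is real, $u=2\operatorname{Re}(\chi\hat u)^\vee$.

Let $\eta_k=2^kL^{0.8}$ for $0\le k\le k_1$, where $k_1$ is the first index with $\eta_{k_1}\ge L^{1.25}$. Put $\xi_{-1}=0$, $\xi_k=\eta_k^2$, and
$$g_k(z)=\big(\chi(z-\mathrm i\xi_{k-1})-\chi(z-\mathrm i\xi_k)\big)\hat u(z).$$
The remainder is $\chi\hat u-\sum_kg_k=\chi(z-\mathrm i\xi_{k_1})\hat u$. By (19) and (20), its inverse transform has modulus at most $e^{-K}/2$, because $\gamma\xi_{k_1}\ge cL^{1.55}$.

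By (20) and $\chi(z)=1-\chi(-z)$, the factor multiplying $\hat u$ in $g_k$ has modulus at most $C(CK)^{4|x|}e^{-5\operatorname{dist}(\xi,[\xi_{k-1},\xi_k])}$. Also $(CK)^4D\le L^{110}$. By (19), Lemma 7 therefore applies with $\eta=\eta_k$ to $g_k/A_k$, where
$$A_k=CL\exp(-L/2-\gamma\xi_{k-1}).$$
For $k\ge1$ we have $C\eta_k-\gamma\eta_k^2/4\le C'/\gamma=o(L)$, and $\eta_0=o(L)$ as well. Hence
$$2\sum_kA_ke^{C\eta_k}\le e^{-L/3}.$$

Let $\rho_k$ be the functions supplied by Lemma 7, and set $\rho=2\operatorname{Re}\sum_kA_k\rho_k$. Then (8)–(10) hold. The support condition holds because $\sqrt{48\eta_{k_1}K}=O(L^{1.375})$. ∎

## Appendix C: Proof of Proposition 4 for Discrete Inputs

Fix a zero $z_0$ of one of the $M_j(0,\cdot)$, and let $m_j\ge0$ be the order of $M_j(0,\cdot)$ at $z_0$. We show that either $m_1=m_3$, or $X$ has the law of $Z$ or $-Z$.

Choose a small circle $\mathcal C$ about $z_0$, a small $s_0>0$, and a closed disc $\mathcal D\subset\{0<|s|<s_0\}$. Call a real number $y$ *admissible* if, for each $j$:

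- for $|s|\le s_0$, the function $z\mapsto M_j(s,z+\mathrm iy)$ has no zero on $\mathcal C$ and exactly $m_j$ zeros inside it;
- these zeros are simple when $s\in\mathcal D$.

By (16), the choices can be made so that $y=0$ is admissible.

For admissible $y$, list the zeros of all four functions as holomorphic functions $z_\nu(s;y)$ on $\mathcal D$, with $z_\nu$ belonging to $M_{j(\nu)}$. Identity (15) for the circle $\mathcal C+\mathrm iy$ extends analytically to $0<|s|<s_0$. Taking residues gives
$$\sum_\nu f_\nu(s;y)\,e^{-\mathrm iy\phi_\nu(s;y)}=0,\qquad s\in\mathcal D,\tag{21}$$
where
$$\phi_\nu=z_\nu/s,\qquad f_\nu=\epsilon_{j(\nu)}e^{-z_\nu^2/2s}\,\partial_zM_{j(\nu)}(s,z_\nu+\mathrm iy).$$
Put $\nu$ and $\nu'$ in the same *class* if $\phi_\nu-\phi_{\nu'}$ is constant in $s$.

*Step 1: For some admissible $y$, the sum over each class in (21) vanishes identically.* Choose an admissible $y_0$ that maximizes the number of classes. Subject to this, let it maximize the sum, over the classes $\mathcal K$, of $\dim\operatorname{span}\{f_\nu:\nu\in\mathcal K\}$.

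By Dirichlet's simultaneous approximation theorem and a diagonal argument, there are $y_n\to\infty$ with $e^{\mathrm i(y_n-y_0)x}\to1$ at every atom $x$ of $X$ and $Z$. Then $M_j(s,z+\mathrm iy_n)\to M_j(s,z+\mathrm iy_0)$ locally uniformly. So $y_n$ is admissible for large $n$, and after relabeling the $\phi_\nu$ and $f_\nu$ converge on $\mathcal D$.

Nonconstancy and linear independence persist under small perturbations. By maximality, the classes and their dimensions at $y_n$ therefore agree with those at $y_0$ for large $n$. In particular, indices that give a basis for a class at $y_0$ also give one at $y_n$.

Choose a representative $\phi_{\mathcal K}$ in each class. The sum over $\mathcal K$ at $y_n$ can be written as
$$A_{\mathcal K,n}\,g_{\mathcal K,n}(s)\,e^{-\mathrm iy_n\phi_{\mathcal K}(s;y_n)},$$
where $A_{\mathcal K,n}\ge0$ and $g_{\mathcal K,n}$ has a unit coefficient vector in that basis.

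Suppose that for every large $n$ some $A_{\mathcal K,n}$ is nonzero. Divide (21) by the largest of them. Along a subsequence,
$$g_{\mathcal K,n}\to g_{\mathcal K}\not\equiv0,\qquad y_n^{-1}\log A_{\mathcal K,n}\to\lambda_{\mathcal K}\in[-\infty,0],$$
and at least one $\lambda_{\mathcal K}$ is zero. Wherever $g_{\mathcal K}(s)\ne0$, the sum over $\mathcal K$ has exponential rate $\lambda_{\mathcal K}+\operatorname{Im}\phi_{\mathcal K}(s;y_0)$ in $y_n$. Any two finite rates differ by a nonconstant harmonic function of $s$. At a generic $s$, one class thus dominates all the others, contradicting (21).

*Step 2: Each class gives a linear relation between the inputs.* Fix $y$ as in Step 1. In a class $\mathcal K$, write $z_\nu+\mathrm iy=\zeta(s)+d_\nu s$ with constants $d_\nu\in\mathbb C$. The function
$$U(s,z)=\sum_{\nu\in\mathcal K}\epsilon_{j(\nu)}\,e^{-d_\nu z-d_\nu^2s/2}\,M_{j(\nu)}(s,z+d_\nu s)$$
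satisfies $\partial_sU=-\frac12\partial_z^2U$ and vanishes on the curve $z=\zeta(s)$. By Step 1, so does $\partial_zU$. Along the curve,
$$\frac d{ds}\partial_z^kU=-\tfrac12\partial_z^{k+2}U+\zeta'\,\partial_z^{k+1}U,$$
so all $z$-derivatives vanish there by induction. Hence $U\equiv0$. At $s=0$ this reads
$$\sum_{\nu\in\mathcal K}\epsilon_{j(\nu)}\,e^{-d_\nu z}M_{j(\nu)}(0,z)=0.\tag{22}$$

*Step 3: Counting.* A class cannot contain two zeros of the same $M_j$. Otherwise, for some constant $d$, the product $\prod_{\nu\ne\nu'}(z_\nu-z_{\nu'}-ds)$ over the zeros of that function would vanish on $\mathcal D$. This product is symmetric in the zeros, so it is holomorphic for $|s|<s_0$ and would vanish identically. But by (16), for small $s\ne0$ distinct zeros are separated by at least a constant times $|s|^{1/2}$.

Setting $z=0$ in (22) gives $\sum_{\nu\in\mathcal K}\epsilon_{j(\nu)}=0$. Each class therefore has two or four members.

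If some class has two members, (22) equates the moment generating functions of one of $\pm X$ and one of $\pm Z$, up to a factor $e^{dz}$. The zero means force $d=0$, so $X$ has the law of $Z$ or $-Z$. Otherwise every class contains exactly one zero of each $M_j$, and $m_1=m_3$. ∎
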